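# Irrational slopes and the four Ziegler spectra of self-injective algebras of tubular type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulo the radical, the pure-injective modules of any fixed irrational slope over a tubular algebra form a category equivalent to that of the injective $k\langle x,y\rangle$-modules. Combining this with a covering theorem, we determine the Ziegler spectrum of every self-injective algebra of tubular type up to homeomorphism. Exactly four spaces occur.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of arbitrary cardinality, and categories and functors are $k$-linear.

Call a basic self-injective algebra $\Lambda$ *of tubular type* if $\Lambda/\operatorname{soc}\Lambda\cong\Lambda_0/\operatorname{soc}\Lambda_0$ for some $\Lambda_0=\widehat B/G$. Here $B$ is a tubular algebra and $G$ is an admissible group of automorphisms of the repetitive category $\widehat B$. The *type* of $\Lambda$ is that of $B$, one of
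$$(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).$$
According to the classification stated in [Sk2, 6.1, 6.2], these are the connected non-domestic self-injective algebras of polynomial growth. Our proofs do not use that classification.

### Previous results

Bushell [Bu] covered the Ziegler spectrum of $\widehat B/G$, for $B$ *canonical* tubular, by finitely many closed sets coming from $\widehat B$. He also treated trivial extensions of arbitrary tubular algebras. Pastuszak [Pa] proved that locally support-finite Galois coverings with torsion-free group preserve Krull–Gabriel dimension.

Bushell's description leaves the points of irrational slope undetermined, as they are for tubular algebras themselves. Prest [P2, §6] names their description as the remaining task. The following was known.

- The points of positive rational slope, and the topology at each such slope, are described in [Ha, Gr].
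- Harland and Prest [HP] proved that the points of a fixed irrational slope are topologically indistinguishable. For **countable** $k$, they showed that there are $2^{\aleph_0}$ of them and that there is a superdecomposable pure-injective module of that slope.
- Kussin and Laking [KL] studied the pure-injectives of irrational slope as the injective objects of a Grothendieck heart.

### New results

Write $\operatorname{rad}$ for the Jacobson radical of an additive category, and put
$$\mathcal F=\{\text{injective }k\langle x,y\rangle\text{-modules}\}/\operatorname{rad}.$$
For injective and pure-injective modules, factoring out the radical preserves isomorphism classes and finite direct sum decompositions.

**Theorem A.** *For every tubular algebra $B$ and every positive irrational $w$,*
$$\{\text{pure-injective $B$-modules of slope }w\}/\operatorname{rad}\ \simeq\ \mathcal F .$$
*Moreover:*

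1. *There are exactly $|k|^{\aleph_0}$ indecomposable pure-injectives of slope $w$.*
2. *There is a superdecomposable pure-injective of slope $w$.*
3. *The division ring of fractions of any Ore domain of countable dimension over $k$ is $\operatorname{End}N/\operatorname{rad}$ for an indecomposable pure-injective $N$ of slope $w$.*
4. *If $k$ is countable, this category has as a direct factor the category of pure-injectives modulo the radical over any countable $k$-algebra.*

Thus, although $B$ is tame, classifying the points of one irrational slope is equivalent to classifying the indecomposable injective $k\langle x,y\rangle$-modules. The equivalence is not canonical, but it rests on an explicit embedding.

**Theorem B.** *Let $\Lambda$ be self-injective of tubular type.*

1. *The non-projective part of $\operatorname{Zg}_\Lambda$ is $Z/\langle g\rangle$. Here $Z\to\mathbb R$ is the space described in Proposition 5.3, and $g$ lies over an increasing homeomorphism of $\mathbb R$ without fixed points.*
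2. *For each irrational fibre of $Z/\langle g\rangle\to\mathbb R/\langle g\rangle$, there is a fully faithful functor from $\mathcal F$ to the pure-injective $\Lambda$-modules modulo the radical which maps the indecomposables bijectively onto that fibre. In particular, $\Lambda$ has a superdecomposable pure-injective module.*
3. *Two such algebras have homeomorphic Ziegler spectra if and only if they have the same type.*

**Theorem C.** *Let $A$ be a locally support-finite, locally bounded category. Let $G$ be a torsion-free group of automorphisms acting freely on its objects. Then $G$ acts freely on $\operatorname{Zg}_A$, and push-down induces a homeomorphism $\operatorname{Zg}_A/G\cong\operatorname{Zg}_{A/G}$.*

## 2. Quoted results

### Spectra

For a skeletally small category $\mathcal C$, let $\operatorname{Mod}\mathcal C$ be the category of contravariant functors to vector spaces. Let $\operatorname{Sp}\mathcal C$ be the set of isomorphism classes of its indecomposable injectives. Its topology is generated by the sets
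$$(f)=\{E:\ker E(f)\ne0\},\qquad f\text{ a morphism of }\mathcal C.$$
If $\mathcal C$ is additive with weak kernels, these form a basis of quasi-compact open sets [He]. They include $O(X)=\{E:E(X)\neq0\}$.

The functor $M\mapsto M\otimes_A-$ identifies pure-injective $A$-modules with injective modules over $(A\text{-mod})^{\rm op}$, and $\operatorname{Zg}_A$ with the spectrum of that category [P1].

If $\mathcal C$ consists of the compact objects of a compactly generated triangulated category, then $M\mapsto\operatorname{Hom}(-,M)|_{\mathcal C}$ identifies the pure-injective objects with the injective $\mathcal C$-modules [Kr, §1]. We use two cases [Kr, 1.16; GP].

- A $B$-module is pure-injective exactly when it is so in the derived category. This makes $\operatorname{Zg}_B$ a subspace of the spectrum of the perfect complexes.
- For self-injective $\Lambda$, a module is pure-injective exactly when it is so in the stable category. The space $\operatorname{Sp}(\underline{\operatorname{mod}}\,\Lambda)$ is the non-projective part of $\operatorname{Zg}_\Lambda$.

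### Tubular weighted projective lines

The following facts are from [GL, HR, LM, Me]. Let $\mathbb X$ be a weighted projective line of tubular type with largest weight $p$, and put $\mathcal D=D^b(\operatorname{coh}\mathbb X)$. This category is Hom-finite, has a tilting bundle, and has Serre functor $\tau[1]$. Let $\chi$ be its Euler form.

Every indecomposable is a shift of a sheaf. Define the *phase* $\phi(X)\in(0,1]$ of an indecomposable sheaf by
$$-\deg X+i\operatorname{rk}X\in\mathbb R_{>0}\,e^{i\pi\phi(X)},$$
and set $\phi(X[n])=\phi(X)+n$. The phases that occur form a countable dense subset of $\mathbb R$. We call them *rational phases*, and call all other real numbers *irrational phases*. Let $\mathcal T_q$ be the additive closure of the indecomposables of phase $q$.

**(S1)** If $X,Y$ are indecomposable and $\operatorname{Hom}(X,Y)\ne0$, then $\phi(X)\le\phi(Y)\le\phi(X)+1$.

**(S2)** If $0<\phi(Y)-\phi(X)<1$, then
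$$\sum_{j=0}^{p-1}\dim\operatorname{Hom}(X,\tau^jY)=\operatorname{rk}X\deg Y-\deg X\operatorname{rk}Y>0.$$

**(S3)** The category $\mathcal T_1$ of torsion sheaves is a $\mathbb P^1(k)$-family of orthogonal standard stable tubes, whose ranks are the weights. For each rational phase $q$, some exact autoequivalence takes $\mathcal T_1$ to $\mathcal T_q$. It can be chosen as a word in the shift and two tubular mutations. These act on $K_0$ by
$$v\mapsto v-\sum_{j=0}^{p-1}\chi(\tau^jU,v)[\tau^jU],$$
where $U$ is $\mathcal O$ or a fixed simple sheaf of $\tau$-period $p$.

**(S4)** For a tubular algebra $B$ there is an equivalence $D^b(\operatorname{mod}B)\simeq\mathcal D$, with $\mathbb X$ of the same type. The tubular families of positive rational slope become, in order, the $\mathcal T_q$ with $q$ in an open interval $J$. The indecomposable modules preceding or following these families have phases below or above $J$, respectively. Each indecomposable projective $P$ satisfies $J\subseteq(\phi(P),\phi(P)+1)$.

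By (S1)–(S3), $\phi(X)<\phi(Y)$ exactly when there is a path of nonzero maps between indecomposables from $X$ to $Y$, but none back. Hence each exact autoequivalence $a$ induces an increasing homeomorphism of $\mathbb R$ commuting with $t\mapsto t+1$. We denote it by $a$ too.

### Modules of a given slope

We label the positive real slopes of $B$ by the points of $J$. A module $M$ has *slope* $t$ if, for all finite-dimensional indecomposable modules $X$, we have $\operatorname{Hom}(X,M)=0$ when $\phi(X)>t$ and $\operatorname{Hom}(M,X)=0$ when $\phi(X)<t$. These modules form a definable subcategory.

**(Z1)** The points of a fixed irrational slope carry the indiscrete topology [HP, Theorem 8.5].

**(Z2)** At a rational $q\in J$, the points are the indecomposables of $\mathcal T_q$, a Prüfer module $S_\infty$ and an adic module $\widehat S$ for each quasi-simple $S$, and a generic module $K_q$. Among them:

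- those with $\operatorname{Hom}(S,-)\ne0$ are $S_\infty$ and the ray starting at $S$;
- those with $\operatorname{Hom}(-,S)\neq0$ are $\widehat S$ and the coray ending at $S$.

A closed set containing infinitely many points of this ray (coray) contains $S_\infty$ (respectively $\widehat S$). A closed set of points of slope $q$ which omits $K_q$ is a finite set of finite-dimensional modules. See [Ha, Lemma 50] and [Gr].

## 3. Injectives modulo the radical

For a Grothendieck category $\mathcal G$, put $\mathcal S(\mathcal G)=\operatorname{Inj}\mathcal G/\operatorname{rad}$. This is the spectral category of Gabriel and Oberst [GO].

A map between injectives is radical exactly when its kernel is essential. The endomorphism ring of an injective is von Neumann regular modulo its radical, and idempotents lift. We write $E(M)$ for the injective hull of $M$.

Write $\mathcal G\preceq\mathcal G'$ if $\mathcal S(\mathcal G')\simeq\mathcal S(\mathcal G)\times\mathcal K$ for some $\mathcal K$. This relation is transitive.

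**Lemma 3.1.** *Each of the following implies $\mathcal G\preceq\mathcal G'$.*

(a) *There is a fully faithful functor $\mathcal G\to\mathcal G'$ with an exact left adjoint.*

(b) *There is a faithful, exact, coproduct-preserving functor $P:\mathcal G\to\mathcal G'$ such that every subobject of any $PV$ is an essential subobject of $PU$ for some $U\subseteq V$.*

*Proof.* We first show that it suffices to find a fully faithful functor $\mathcal S(\mathcal G)\to\mathcal S(\mathcal G')$ whose essential image $\mathcal E$ is closed under injective hulls of direct sums.

The class $\mathcal E$ is closed under summands, because idempotents split in $\mathcal S(\mathcal G)$. In any injective of $\mathcal G'$, choose a maximal independent family of nonzero subobjects belonging to $\mathcal E$. This gives a decomposition $E_1\oplus E_2$, where $E_1\in\mathcal E$ and $E_2$ has no nonzero summand in $\mathcal E$. A non-radical map between injectives is monic on a nonzero summand. So all maps between objects of the two kinds are radical, and $\mathcal E$ is a direct factor.

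(a) The functor preserves injectives and products. The hull of a direct sum of injectives is a summand of their product. So the criterion applies.

(b) The functor $P$ preserves finite intersections and kills no nonzero object. We claim that $W\subseteq V$ is essential if and only if $PW\subseteq PV$ is. The "if" part is immediate. Conversely, let $W$ be essential and let $L\subseteq PV$ satisfy $L\cap PW=0$. Choose $U$ with $L$ essential in $PU$. Then $P(U\cap W)=0$, so $U=0$ and $L=0$.

Send an injective $V$ to $E(PV)$, and a map $f$ to any extension of $Pf$. Since $\ker Pf=P\ker f$, the claim shows that this is a well-defined faithful functor on spectral categories. The claim also gives
$$E\Big(\bigoplus E(PV_i)\Big)\cong E\Big(P\,E\big(\bigoplus V_i\big)\Big).$$

For fullness, let $V,W$ be injective and let $h:E(PV)\to E(PW)$. Let $L\subseteq P(V\oplus W)$ be the graph of $h$ on the essential subobject $PV\cap h^{-1}(PW)$. Choose $U\subseteq V\oplus W$ with $L$ essential in $PU$. From $L\cap PW=0$ we get $U\cap W=0$. Thus $U$ is the graph of a map from a subobject of $V$ to $W$, which extends to $f:V\to W$. Now $L$ lies in the graph of $Pf$, so $h$ and $Pf$ agree on an essential subobject. ∎

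Say that $\mathcal G$ has *countable type* if it has a countable set of generators with Hom-spaces of at most countable dimension between them. Call $\mathcal G$ *universal* if it has countable type and $R\text{-Mod}\preceq\mathcal G$ for every algebra $R$ of at most countable dimension.

**Proposition 3.2.** *If $\mathcal G$ is universal, then $\mathcal G'\preceq\mathcal G$ for every $\mathcal G'$ of countable type, and $\mathcal S(\mathcal G)\simeq\mathcal F$.*

*Proof.* Let $\mathcal B\subseteq\mathcal G'$ be the full subcategory on a generating set as in the definition. The Gabriel–Popescu theorem and Lemma 3.1(a) give $\mathcal G'\preceq\operatorname{Mod}\mathcal B$. Let $R$ be the category algebra of $\mathcal B^{\rm op}$ with a unit adjoined. The $R$-submodules of $\bigoplus_{Y\in\mathcal B}M(Y)$ are exactly the subfunctors of $M$. So Lemma 3.1(b) gives $\operatorname{Mod}\mathcal B\preceq R\text{-Mod}$. This proves the first assertion.

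Next we use Pełczyński's decomposition method. Suppose $\mathcal G'$ is also universal, and write $\mathcal S,\mathcal S'$ for the two spectral categories. The product $(\mathcal G')^{\mathbb N}$ has countable type, so
$$\mathcal S\simeq(\mathcal S')^{\mathbb N}\times\mathcal K\simeq\mathcal S'\times(\mathcal S')^{\mathbb N}\times\mathcal K\simeq\mathcal S'\times\mathcal S.$$
By symmetry, $\mathcal S\simeq\mathcal S'$.

It remains to show that $k\langle x,y\rangle\text{-Mod}$ is universal. Let $R$ be spanned by $r_0,r_1,\dots$. Let $R'$ be the algebra of $\mathbb N\times\mathbb N$ matrices over $R$ generated by the shift $s=\sum e_{i+1,i}$, its transpose $s^t$, and $d=\operatorname{diag}(r_i)$. Then $e=1-ss^t=e_{00}$ and $e(s^t)^ids^ie=r_ie$, so $eR'e\cong R$.

The algebra $M_3(R')$ has two generators: a diagonal matrix of three distinct scalars, and the matrix with diagonal $(s,s^t,d)$ and all other entries $1$. Since $R$ is a corner of $M_3(R')$, parts (a) and (b) of Lemma 3.1 give
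$$R\text{-Mod}\preceq M_3(R')\text{-Mod}\preceq k\langle x,y\rangle\text{-Mod}.\qquad∎$$

## 4. The heart at an irrational phase is universal

Fix an irrational phase $r$. Let $\mathcal A$ be the additive closure of the indecomposables with phase in $(r-1,r)$. It is the heart of a t-structure on $\mathcal D$, obtained by tilting at a slope torsion pair.

Let $\mathcal G_r$ be the Grothendieck category of left exact contravariant functors on $\mathcal A$. The embedding $\mathcal A\subseteq\mathcal G_r$ is exact, and the objects of $\mathcal A$ are finitely presented generators.

**Lemma 4.1.** *Let $Y\in\mathcal A$ be indecomposable, and fix a tube of phase $q\in(r-1,\phi(Y))$. Then $Y$ is a quotient in $\mathcal A$ of a finite direct sum of objects of that tube. Consequently $\mathcal G_r$ has countable type.*

*Proof.* For a vector bundle $V$ and a point $x$, there are exact sequences $0\to V\to V(nx)\to T_n\to0$ with $T_n$ supported at $x$. The slope of $V(nx)$ tends to infinity.

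Transport these sequences by an autoequivalence taking phase $0$ to $q$. We obtain triangles $Y_n\to T_n'\to Y\to Y_n[1]$, with $T'_n$ in the additive closure of the tube, $Y_n$ indecomposable, and $\phi(Y_n)\to q$. For large $n$ we have $Y_n\in\mathcal A$, so $T_n'\to Y$ is epic.

Choosing one tube at each rational phase in $(r-1,r)$ gives countably many generators. ∎

The next lemma is the key step. Limits along continued fraction convergents were used by Rapa and Šťovíček to construct a simple object in such a heart [Ra], and also appear in [DJL]. We use convergents to control all subobjects of our limits.

**Lemma 4.2.** *Given positive integers $b_0,b_1,\dots$, there are nonzero objects $X_0,X_1,\dots$ of $\mathcal A$ such that:*

(i) *for each $Y\in\mathcal A$, the coevaluation $Y\to X_n\otimes\operatorname{Hom}(Y,X_n)^*$ is epic for all large $n$;*

(ii) *for each $n$ there is an epimorphism $X_n\to X_{n+1}^{b_n}$.*

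*Proof.* After a shift, $0<r<1$. The number $\alpha=-\cot\pi r$ is irrational, and the additive function $\rho=\alpha\operatorname{rk}-\deg$ is positive on the nonzero objects of $\mathcal A$.

Let $d/m$ run through the convergents of $\alpha$ lying below $\alpha$, omitting the first. If $m'$ is the denominator of the next convergent, then
$$0<\varepsilon:=\alpha m-d<\frac1{m'}\le\frac1{m+1}.$$
In particular $1-m\varepsilon>\varepsilon$. The phases $q\in(0,1)$ of slope $d/m$ increase to $r$.

For each convergent choose an autoequivalence $a$ with $a(1)=q$. Let $S$ be the image under $a$ of a simple sheaf at a point $x$ of weight $p$. Since $\sum_j\dim\operatorname{Hom}(a\mathcal O,\tau^jS)=1$, (S2) shows that $\operatorname{rk}S$ and $\deg S$ are coprime. So they equal $m$ and $d$, and $\rho(\tau^jS)=\varepsilon$ for all $j$.

Fix an indecomposable $Y\in\mathcal A$. For large $m$ we have $q-1<\phi(Y)<q$, so $V=a^{-1}Y$ is a vector bundle. The universal map from $V$ to the $p$ simple sheaves at $x$ is surjective. Its kernel is the line bundle twist $V(-x)$, which is indecomposable. Applying $a$ gives a triangle
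$$Y'\to Y\to\bigoplus_{j=0}^{p-1}\tau^jS\otimes\operatorname{Hom}(Y,\tau^jS)^*\to Y'[1]\tag{1}$$
with $Y'$ indecomposable of phase in $(q-1,q)$. Hence $Y'$ lies in $\mathcal A$ or in $\mathcal A[-1]$.

By (S2),
$$h:=\sum_j\dim\operatorname{Hom}(Y,\tau^jS)=m\rho(Y)-\varepsilon\operatorname{rk}Y.$$
Therefore
$$\rho(Y')=\rho(Y)-h\varepsilon=(1-m\varepsilon)\rho(Y)+\varepsilon^2\operatorname{rk}Y>\varepsilon\big(\rho(Y)+\varepsilon\operatorname{rk}Y\big).$$
This is positive for large $m$. Then $Y'\in\mathcal A$, so (1) is a short exact sequence in $\mathcal A$, and the coevaluation to each $\tau^jS$ is epic. The same follows for decomposable $Y$, since coevaluation commutes with finite direct sums.

Moreover $h\to\infty$. Start with any indecomposable $X_0\in\mathcal A$. Given $X_n$, choose a later convergent and an index $j$ such that $X_{n+1}=\tau^jS$ satisfies $\dim\operatorname{Hom}(X_n,X_{n+1})\ge b_n$ and the coevaluation from $X_n$ is epic. This gives (i) and (ii). ∎

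**Theorem 4.3.** *The category $\mathcal G_r$ is universal. Hence $\mathcal S(\mathcal G_r)\simeq\mathcal F$.*

*Proof.* Let $R$ be an algebra of at most countable dimension. Write it as the union of finite-dimensional subspaces $R_0\subseteq R_1\subseteq\cdots$ with $1\in R_0$. Lemma 4.2 gives objects $X_n$ satisfying (i), and epimorphisms $u_n:X_n\to X_{n+1}\otimes R_n$. All tensor products are over $k$.

For an $R$-module $V$, define $PV=\varinjlim X_n\otimes V$, with transition maps
$$X_n\otimes V\xrightarrow{u_n\otimes1}X_{n+1}\otimes R_n\otimes V\xrightarrow{1\otimes\text{action}}X_{n+1}\otimes V.$$
The functor $P$ is exact and preserves coproducts. We check the remaining conditions of Lemma 3.1(b).

For a subspace $W\subseteq V$, let $[W]_n$ be the image of $X_n\otimes W$ in $PV$. Since $u_n$ is epic, the transition map sends $X_n\otimes W$ onto $X_{n+1}\otimes R_nW$. Thus
$$[W]_n=[R_nW]_{n+1}\supseteq[W]_{n+1}.\tag{2}$$
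If $v\neq0$, the finitely presented object $X_n\otimes kv$ has nonzero image at every later stage. So $[kv]_n\ne0$, and $P$ is faithful.

*Every finitely generated subobject of $PV$ has the form $[W]_n$.* Indeed, it is the image of a map $Y\to PV$ with $Y\in\mathcal A$. For all large $n$, this map factors through some $f:Y\to X_n\otimes V$. Any such $f$ is the coevaluation followed by $1\otimes\ell$, for a linear map $\ell:\operatorname{Hom}(Y,X_n)^*\to V$. For large $n$, property (i) gives $\operatorname{im}f=X_n\otimes\operatorname{im}\ell$, as required.

Now let $L\subseteq PV$, and put
$$U=\{v\in V:[kv]_n\subseteq L\text{ for all large }n\}.$$
By (2), it is enough that the inclusion hold for one $n$, and $U$ is an $R$-submodule. The description of finitely generated subobjects gives $L\subseteq PU$.

Apply the same description to the module $U$. Every nonzero $L'\subseteq PU$ contains $[kv]_n$ for some $n$ and some $0\ne v\in U$. For large $N$ we then have $0\ne[kv]_N\subseteq L\cap L'$. So $L$ is essential in $PU$.

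Hence $R\text{-Mod}\preceq\mathcal G_r$. Lemma 4.1 and Proposition 3.2 complete the proof. ∎

## 5. The spectrum of the derived category

Put $Z=\operatorname{Sp}\mathcal D$. Call the points $\operatorname{Hom}(-,X)$, for indecomposable $X\in\mathcal D$, *finite*, and the others *infinite*. Recall that injective $\mathcal D$-modules are cohomological functors.

**Lemma 5.1.** *For $E\in Z$, the closure of $\{\phi(X):E(X)\ne0\}$ is an interval $[\theta(E)-1,\theta(E)]$. The map $\theta:Z\to\mathbb R$ is continuous and commutes with exact autoequivalences. Preimages of compact intervals are quasi-compact.*

*Proof.* Suppose $E(X),E(Y)\ne0$ with $X,Y$ indecomposable. Since $E$ is uniform, nonzero cyclic submodules generated at $X$ and $Y$ intersect. So some indecomposable maps nontrivially to both $X$ and $Y$. By (S1), our set of phases has diameter at most $1$.

The set is also dense modulo $\mathbb Z$. Otherwise, after an autoequivalence, $E$ vanishes at all phases near the integers. It then vanishes on all shifts of torsion sheaves and of indecomposable bundles of large slope. The sequences $0\to V\to V(nx)\to T_n\to0$ force $E=0$. This proves the first assertion, and equivariance follows.

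Continuity follows from
$$\{\theta>c\}=\bigcup_{\phi(X)>c}O(X),\qquad\{\theta<c\}=\bigcup_{\phi(X)<c-1}O(X).$$
Finally, for a tilting bundle $T$, the quasi-compact sets $O(T[n])$ cover $Z$. Only finitely many of them meet the closed set $\theta^{-1}[c,c']$. ∎

Let $\mathcal I_t$ be the category of injective $\mathcal D$-modules vanishing at all phases outside $[t-1,t]$. Its indecomposables form the fibre $Z_t=\theta^{-1}(t)$.

**Lemma 5.2.**

(a) *In the setting of (S4), for $t\in J$, the category $\mathcal I_t$ is that of the pure-injective $B$-modules of slope $t$.*

(b) *For every irrational phase $r$, $\mathcal I_r\simeq\operatorname{Inj}\mathcal G_r$.*

*Proof.* (a) Regard injective $\mathcal D$-modules as pure-injective complexes of $B$-modules. Serre duality gives $\operatorname{Hom}(E,X)\cong E(\tau^{-1}X[-1])^*$ for $X\in\mathcal D$. If $E\in\mathcal I_t$, then $E(B[n])=0$ for $n\ne0$ by (S4). So $E$ is a module, and the vanishing conditions show that it has slope $t$.

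Conversely, let $E$ be an indecomposable pure-injective module of slope $t$. It is nonzero on some indecomposable projective, whose phase lies in $(t-1,t)$. It vanishes at all phases just above $t$ and just below $t-1$. Lemma 5.1 forces $\theta(E)=t$. An arbitrary pure-injective in a definable subcategory is a summand of a product of indecomposable pure-injectives of that subcategory [P1, §5.3]. So every pure-injective of slope $t$ lies in $\mathcal I_t$.

(b) Let $H:\mathcal D\to\mathcal A$ be the cohomology functor. Every object of $\mathcal D$ is a sum of shifts of objects of $\mathcal A$. So composition with $H$ identifies $\operatorname{Mod}\mathcal A$ with the $\mathcal D$-modules vanishing on $\mathcal A[n]$ for all $n\ne0$.

If $E\in\mathcal I_r$, its restriction to $\mathcal A$ is exact and is injective in $\operatorname{Mod}\mathcal A$. It is therefore injective in $\mathcal G_r$.

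Conversely, $H$ extends to an exact coproduct-preserving functor $\overline H:\operatorname{Mod}\mathcal D\to\mathcal G_r$ [Kr, Lemma 2.2]. For injective $I\in\mathcal G_r$, the module $I\circ H$ represents the exact functor $\operatorname{Hom}(\overline H-,I)$. So it is injective. ∎

**Proof of Theorem A.** The equivalence follows from Lemma 5.2 and Theorem 4.3. By Proposition 3.2, $\mathcal F$ has $\mathcal S(\mathcal G)$ as a direct factor for every $\mathcal G$ of countable type.

1. The algebra $k\langle x,y\rangle$ has at most $|k|^{\aleph_0}$ left ideals, and each indecomposable injective is the hull of a cyclic module. For the lower bound, $k[x_1,x_2,\dots]$ has $|k|^{\aleph_0}$ one-dimensional modules, with pairwise non-isomorphic hulls.
2. In $R=k\langle x,y\rangle$, a left ideal containing $a\ne0$ contains $Rxa\oplus Rya$. So $E(R)$ has no uniform submodule and is superdecomposable.
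3. The injective hull of an Ore domain is its division ring of fractions. Its endomorphism ring is that division ring, up to passing to the opposite domain.
4. For countable $R$, the category of functors from finitely presented $R$-modules to vector spaces has countable type. ∎

By (S3) and line bundle twists, every phase can be moved into $J$ by an autoequivalence. So (Z1) and (Z2) describe all fibres of $\theta$. Finite points are open and closed in $Z$: this holds in $\operatorname{Zg}_B$, the set $\theta^{-1}(J)$ is open, and the fibres are closed.

For a quasi-simple $S$ of phase $q$, define two subsets of $Z$.

- $U_S^+$ consists of $S_\infty$, the ray starting at $S$, and all $E$ with $q<\theta(E)<q+1$ which are infinite or satisfy $\chi(S,E)>0$.
- $U_S^-$ consists of $\widehat S$, the coray ending at $S$, and all $E$ with $q-1<\theta(E)<q$ which are infinite or satisfy $\chi(E,S)>0$.

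**Proposition 5.3.** *The rational fibres of $Z$ consist of the points listed in (Z2). Each irrational fibre has $|k|^{\aleph_0}$ points. Finite points are isolated. An infinite point $E\in Z_t$ has a basis of open neighbourhoods*
$$\big(U_E\cap\theta^{-1}(t-\varepsilon,t+\varepsilon)\big)\setminus F,$$
*where $0<\varepsilon<1$ and $F$ is a finite set of finite points. Here $U_E=U_S^+$ if $E=S_\infty$, $U_E=U_S^-$ if $E=\widehat S$, and $U_E=Z$ otherwise.*

*Proof.* Only the last assertion remains to be proved. We first show that, for indecomposable $Y$, the set $O(Y)$ contains every infinite point of $Z_s$ whenever $\phi(Y)<s<\phi(Y)+1$.

If $s$ is irrational, the hull of a simple quotient of $Y$ in $\mathcal G_s$ lies in $O(Y)$, and (Z1) applies.

If $s$ is rational, we may assume $s=1$. By (Z2), $K_1$ vanishes on all shifts of torsion sheaves and is supported on vector bundles. Two bundles of equal rank have a common subsheaf with torsion quotients. Hence $K_1(V)\cong K_1(\mathcal O)^{\operatorname{rk}V}$ for all bundles $V$, and so $K_1(Y)\ne0$. By (Z2), an open set containing $K_1$ contains all infinite points of $Z_1$.

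Let $O$ be $O(S)$, $O(\tau^{-1}S[-1])$ or $\theta^{-1}[t-1,t+1]$, in the three cases respectively. It is quasi-compact. By the above, (S1), (Z2) and Serre duality, it agrees with $U_E$ over $(t-1,t+1)$. So the displayed sets are open.

Let $U$ be any open neighbourhood of $E$. By (Z1) and (Z2), there is a finite set $F$ of finite points with $O\cap Z_t\subseteq U\cup F$. The set $O\setminus(U\cup F)$ is quasi-compact, and its image under $\theta$ omits $t$. The image therefore omits an interval around $t$. ∎

**Corollary 5.4.** *Up to phase-preserving homeomorphism, $Z$ depends only on the weight type of $\mathbb X$.*

*Proof.* For two lines of the same weight type, the standard identification of Grothendieck groups preserves $\chi$, $\tau$, rank and degree. There is a bijection between their simple sheaves which preserves classes and commutes with $\tau$.

The words in (S3) act identically on the two Grothendieck groups. After correcting by an even shift if necessary, they give such a bijection between the quasi-simples of each rational phase. Extend it to tubes and to Prüfer, adic and generic points. Choose arbitrary bijections between corresponding irrational fibres. The resulting map preserves the neighbourhood bases of Proposition 5.3. ∎

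## 6. Coverings

Let $\mathcal C$ be a skeletally small Krull–Schmidt category with weak kernels. Join two indecomposables if there is a nonzero map between them in either direction, and let $\delta$ be the graph distance. Call an action of a group $G$ on $\mathcal C$ *proper* if $\{g:\delta(X,gY)\le n\}$ is finite for all indecomposables $X,Y$ and all $n$.

The orbit category $\mathcal C/G$ has the same objects as $\mathcal C$, and morphism spaces $\bigoplus_g\mathcal C(gX,Y)$. Let $\pi:\mathcal C\to\mathcal C/G$ be the natural functor. Restriction $\pi^*$ is exact and faithful. Its left and right adjoints are
$$\pi_!M(X)=\bigoplus_gM(gX)\ \subseteq\ \pi_*M(X)=\prod_gM(gX).$$
Writing $gM=M\circ g^{-1}$, we have $\pi^*\pi_!M\cong\bigoplus_g gM$, $\ \pi_!gM\cong\pi_!M$ and $g\pi^*N\cong\pi^*N$.

**Theorem 6.1.** *If a torsion-free group $G$ acts properly on $\mathcal C$, then it acts freely on $\operatorname{Sp}\mathcal C$, and $\pi_!$ induces a homeomorphism $(\operatorname{Sp}\mathcal C)/G\cong\operatorname{Sp}(\mathcal C/G)$.*

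*Proof.* **The map is defined and injective.** Let $E\in\operatorname{Sp}\mathcal C$. As in Lemma 5.1, uniformity shows that the indecomposables on which $E$ is nonzero form a set of diameter at most $2$. By properness, $\pi_!E=\pi_*E$, which is injective. The stabilizer of $E$ is finite, hence trivial.

We now follow Gabriel's argument for finite-dimensional modules [Ga, 3.5]. Suppose $\pi_!E=N_1\oplus N_2$ with both terms nonzero. Then $\pi^*N_1\oplus\pi^*N_2\cong\bigoplus_ggE$, a sum of pairwise non-isomorphic objects with local endomorphism rings. By Azumaya's theorem, each $\pi^*N_i$ has some $gE$ as a summand. By $G$-invariance, each has $E$ as a summand. So $E$ occurs twice, a contradiction.

Azumaya's theorem also shows that $\pi_!E\cong\pi_!E'$ implies $E'\cong gE$ for some $g$.

**Surjectivity.** Let $N\in\operatorname{Sp}(\mathcal C/G)$, and choose an indecomposable $X$ with $N(X)\ne0$. Call a submodule $L\subseteq\pi^*N$ *thin* if it contains no $\pi^*K$ with $0\neq K\subseteq N$. Let $L_0$ be generated by all $N(Y)$ with $Y$ indecomposable and $\delta(X,Y)\ge3$.

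Every nonzero $K\subseteq N$ meets a fixed nonzero cyclic submodule generated at $X$. So $K(W)\ne0$ for some indecomposable $W$ with $(\mathcal C/G)(W,X)\ne0$. After translating $W$, we have $\mathcal C(W,X)\neq0$, and then $L_0(W)=0$. Thus $L_0$ is thin.

If $K$ is generated by one element at an indecomposable $Y$, then $\pi^*K$ is generated by one element at each $gY$. By properness, all but finitely many of these elements lie in $L_0$. So a union of a chain of thin submodules containing $L_0$ is thin. By Zorn's lemma, there is a maximal thin $L\supseteq L_0$.

Any two strictly larger submodules contain nonzero $\pi^*K_1$ and $\pi^*K_2$. Their intersection contains $\pi^*(K_1\cap K_2)\neq0$, so it is not $L$. Hence $\pi^*N/L$ is uniform. Let $E$ be its injective hull.

The adjoint map $N\to\pi_*E$ has a kernel $K$ with $\pi^*K\subseteq L$, so it is monic. It is an isomorphism, because $N$ is injective and $\pi_*E$ is indecomposable.

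**Topology.** For $f$ in $\mathcal C$, we have $\ker(\pi_!E)(\pi f)=\bigoplus_g\ker E(gf)$. So the image of $(f)$ is $(\pi f)$, and the map is open.

Now let $f:Y\to X$ be in $\mathcal C/G$, and let $\Sigma\subseteq G$ be finite. Since $f$ has finitely many components, the restriction of $(\pi_!E)(f)$ to $\bigoplus_{g\in\Sigma}E(gX)$ is induced by a morphism
$$f_\Sigma:\bigoplus_{h\in\Sigma'}hY\to\bigoplus_{g\in\Sigma}gX$$
of $\mathcal C$. Here $\Sigma'$ is finite, and $f_\Sigma$ does not depend on $E$. The preimage of $(f)$ is therefore the open set $\bigcup_\Sigma(f_\Sigma)$. ∎

**Proof of Theorem C.** Take $\mathcal C=(A\text{-mod})^{\rm op}$. Adjacent indecomposables have intersecting supports. By local support-finiteness, the modules in any ball for $\delta$ are supported on a common finite set. Since $G$ acts freely on objects, the action is proper.

By the density theorem [DLS], the push-down $F_\lambda$ induces an equivalence $(A\text{-mod})/G\simeq(A/G)\text{-mod}$. The natural isomorphism
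$$F_\lambda M\otimes_{A/G}F_\lambda X\cong\bigoplus_gM\otimes_AgX$$
identifies $\pi_!(M\otimes-)$ with $F_\lambda M\otimes-$. Apply Theorem 6.1. ∎

## 7. Proof of Theorem B

Over a self-injective algebra, every module is the sum of a projective module and a module annihilated by the socle. So, as in [Bu, §5], $\operatorname{Zg}_\Lambda$ is the disjoint union of $\operatorname{Zg}_{\Lambda/\operatorname{soc}\Lambda}$ and finitely many isolated projective points. For parts 1 and 2 we may therefore assume $\Lambda=\widehat B/G$ and work with modules annihilated by the socle.

### Part 1

The category $\widehat B$ is locally support-finite, and $G=\langle g\rangle$ is infinite cyclic [Sk1, §3]. Happel's theorem [Hp] and (S4) give $\underline{\operatorname{mod}}\,\widehat B\simeq\mathcal D$. The density theorem gives $\underline{\operatorname{mod}}\,\Lambda\simeq\mathcal D/G$.

The action on $\operatorname{mod}\widehat B$ is proper, as in the proof of Theorem C. Passing to the stable category can only increase distances. So Theorem 6.1 identifies the non-projective part of $\operatorname{Zg}_\Lambda$ with $Z/G$.

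Suppose $g$ fixes a real number. Since it commutes with $t\mapsto t+1$, the phases of the objects $g^nX$ are then bounded, for any indecomposable $X$. Each $g^nX$ receives a nonzero map from one of finitely many shifted summands of a tilting bundle. This contradicts properness.

Replacing $g$ by its inverse if necessary, we assume from now on that $g(t)>t$ for all $t$. Note that $Z\to Z/G$ is an open embedding over every sufficiently short open interval.

### Part 2

Fix an irrational phase $r$, and let $E,E'\in\mathcal I_r$. Each $G$-orbit in $\mathbb R$ meets $(r-1,r)$ in a finite set. So $\pi_!E'=\pi_*E'$ is injective, and
$$\operatorname{Hom}(\pi_!E,\pi_!E')=\prod_{n\in\mathbb Z}\operatorname{Hom}(E,g^nE').$$

If $g^n(r)\geq r+1$, the $n$th factor vanishes because the supports are disjoint.

If $n<0$, it vanishes too. Indeed, $g^nE'$ is exact on the heart at $g^n(r)$. So by Lemma 4.1, each of its nonzero submodules is nonzero at phases arbitrarily close to $g^n(r)-1<r-1$. No quotient of $E$ has this property.

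Composition adds degrees. The factors of positive degree therefore form a nilpotent ideal, and $\pi_!$ is fully faithful on $\mathcal I_r$ modulo radicals.

The functor $M\mapsto\underline{\operatorname{Hom}}(-,M)$, from pure-injective $\Lambda/\operatorname{soc}\Lambda$-modules to injective $\underline{\operatorname{mod}}\,\Lambda$-modules, is full and dense and kills no nonzero object. In the endomorphism ring of a pure-injective, an ideal not contained in the radical contains a nonzero idempotent. So the kernel of this functor is radical, and the functor is an equivalence modulo radicals.

Since $\mathcal I_r/\operatorname{rad}\simeq\mathcal F$, we obtain the required functor. It preserves superdecomposability, which means that $\operatorname{End}/\operatorname{rad}$ is nonzero and has no primitive idempotents.

### Part 3

**Projective points do not affect the homeomorphism type.** Let $D=\{S_1,S_2,\dots\}\subseteq Z/G$ be a homogeneous tube. By Proposition 5.3, there is a basis of open sets each meeting $D$ in a finite or cofinite subset. Consider the bijection $(Z/G)\sqcup\{*\}\to Z/G$ which sends $*\mapsto S_1$ and $S_n\mapsto S_{n+1}$ and fixes everything else. It and its inverse change each basic set by finitely many clopen points. So it is a homeomorphism, and $\operatorname{Zg}_\Lambda\cong Z/G$.

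**Equal types give homeomorphic spectra.** Let the two spectra be $Z/\langle g\rangle$ and $Z'/\langle g'\rangle$. By (S3) and Corollary 5.4, for any rational phases $q,q'$ there is a homeomorphism $a:Z\to Z'$ lying over an increasing homeomorphism of $\mathbb R$ which preserves the set of rational phases and takes $q$ to $q'$.

Fix an irrational phase $r$. We construct pairwise disjoint closed intervals $I_n\subset(r,gr)$ with irrational phases as endpoints, together with such maps $a_n$. We require the intervals $a_n(I_n)$ to lie in $(r,g'r)$, to be pairwise disjoint, and to occur in the same order as the $I_n$.

Enumerate the rational phases on both sides. At an odd step, take the first uncovered rational phase $q\in(r,gr)$. It lies in a gap between the finitely many intervals already chosen. Choose a rational phase $q'$ in the corresponding gap on the other side, a map $a_n$ taking $q$ to $q'$, and a sufficiently small interval $I_n$ around $q$. At an even step, interchange the two sides.

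Every rational phase on either side is then interior to a chosen interval. The maps $a_n|_{I_n}$ form an increasing bijection between dense subsets. This extends to a homeomorphism $h:[r,gr]\to[r,g'r]$ which matches the rational phases. Extend $h$ to $\mathbb R$ by $hg=g'h$.

Define $\Psi:Z\to Z'$ over $h$ as follows. Over $I_n$, use $a_n$. Every other $t\in[r,gr)$ is an irrational phase, and both $Z_t$ and $Z'_{h(t)}$ have $|k|^{\aleph_0}$ points. There, use any bijection. Extend by $\Psi g=g'\Psi$.

Near a point of rational phase, $\Psi$ agrees with a homeomorphism. At a point of irrational phase, it is continuous because preimages of intervals form a neighbourhood basis. The same holds for $\Psi^{-1}$. So $\Psi$ is an equivariant homeomorphism, and it descends to the quotients.

**The spectrum determines the type.** By Proposition 5.3, the points whose closure has exactly two elements are the Prüfer and adic points. The second point of such a closure is a generic point $K_q$.

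Fix $K_q$, and form a graph on the other points whose closure contains it. Join two vertices if they have no disjoint neighbourhoods. By Proposition 5.3:

- any two Prüfer points are joined, as are any two adic points;
- $S_\infty$ and $\widehat{S'}$ are joined exactly when the ray of $S$ meets the coray of $S'$ infinitely often, that is, when $S$ and $S'$ lie in the same tube.

There are infinitely many tubes, so the complementary graph is connected and bipartite. It therefore determines the two classes of vertices, up to interchange. Deleting the edges within each class leaves one complete bipartite graph $K_{n,n}$ for each tube of rank $n$. The topology thus determines the weights.

All four types occur, for example among trivial extensions of canonical algebras. ∎

## References

- [Bu] M. Bushell, *Ziegler spectra of self injective algebras of polynomial growth*, arXiv:1712.01575.
- [DJL] H. Du, Q. Jiang, Y. Liu, *Continuum envelopes on Fargues–Fontaine curves and elliptic curves*, arXiv:2404.04551.
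- [DLS] P. Dowbor, H. Lenzing, A. Skowroński, *Galois coverings of algebras by locally support-finite categories*, Lecture Notes in Math. 1177 (1986).
- [Ga] P. Gabriel, *The universal cover of a representation-finite algebra*, Lecture Notes in Math. 903 (1981).
- [GL] W. Geigle, H. Lenzing, *A class of weighted projective curves arising in representation theory of finite dimensional algebras*, Lecture Notes in Math. 1273 (1987).
- [GO] P. Gabriel, U. Oberst, *Spektralkategorien und reguläre Ringe im von-Neumannschen Sinn*, Math. Z. 92 (1966).
- [GP] G. Garkusha, M. Prest, *Triangulated categories and the Ziegler spectrum*, Algebr. Represent. Theory 8 (2005).
- [Gr] L. Gregory, *Decidability of theories of modules over tubular algebras*, arXiv:1603.03284.
- [Ha] R. Harland, *Pure-injective modules over tubular algebras and string algebras*, PhD thesis, Manchester, 2011.
- [He] I. Herzog, *The Ziegler spectrum of a locally coherent Grothendieck category*, Proc. London Math. Soc. 74 (1997).
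- [Hp] D. Happel, *Triangulated categories in the representation theory of finite dimensional algebras*, Cambridge, 1988.
- [HP] R. Harland, M. Prest, *Modules with irrational slope over tubular algebras*, arXiv:1302.6763.
- [HR] D. Happel, C. M. Ringel, *The derived category of a tubular algebra*, Lecture Notes in Math. 1177 (1986).
- [KL] D. Kussin, R. Laking, *Cotilting sheaves over weighted noncommutative regular projective curves*, arXiv:1911.02485.
- [Kr] H. Krause, *Smashing subcategories and the telescope conjecture: an algebraic approach*, Invent. Math. 139 (2000).
- [LM] H. Lenzing, H. Meltzer, *Sheaves on a weighted projective line of genus one, and representations of a tubular algebra*, CMS Conf. Proc. 14 (1993).
- [Me] H. Meltzer, *Tubular mutations*, Colloq. Math. 74 (1997).
- [Pa] G. Pastuszak, *On Krull–Gabriel dimension and Galois coverings*, arXiv:1801.05979, and its corrigendum.
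- [P1] M. Prest, *Purity, spectra and localisation*, Cambridge, 2009.
- [P2] M. Prest, *Strictly atomic modules in definable categories*, arXiv:2109.13750.
- [Ra] A. Rapa, *Simple objects in the heart of a t-structure*, PhD thesis, Trento and Verona, 2019.
- [Sk1] A. Skowroński, *Selfinjective algebras of polynomial growth*, Math. Ann. 285 (1989).
- [Sk2] A. Skowroński, *Selfinjective algebras: finite and tame type*, Contemp. Math. 406 (2006).
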